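\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\C{\mathbb{C}}
\newcommand\GL{\operatorname{GL}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[A short proof of the law of large numbers for the spectral radius]{A short proof of the law of large numbers for the spectral radius of random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the laws of large numbers of Aoun and Sert for the spectral radius of a product of i.i.d.\ invertible matrices, by exchanging the two halves of the product. The proof yields the strong law for every measure with finite first moment, a case that they left open.
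\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent random elements of $\GL_d(\C)$ with common law $\mu$, and put $L_n=X_n\cdots X_1$. Write $\|g\|$ for the Hermitian operator norm of $g$, $\rho(g)$ for its spectral radius, and $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. The $k^{th}$ moment of $\mu$ is $\int(\log N(g))^k\,d\mu(g)$.

When the first moment is finite, the theorem of Furstenberg--Kesten \cite{FKe} provides a real constant $\lambda_1(\mu)$, the first Lyapunov exponent, such that
\begin{equation}\label{fk}
\frac1n\log\|L_n\|\underset{n\to\infty}{\overset{a.s.}{\longrightarrow}}\lambda_1(\mu).
\end{equation}
Aoun and Sert \cite{AS} showed that the norm can be replaced here by the spectral radius. They obtained almost sure convergence when the second moment is finite, and convergence in $\mathrm{L}^1$ when the first moment is finite. This note gives a simpler proof of both results, in which the second moment plays no role.

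\begin{theorem}[Strong law of large numbers]\label{strong}
For every probability measure $\mu$ on $\GL_d(\C)$ with finite first moment,
$$\frac1n\log\rho(L_n)\underset{n\to\infty}{\overset{a.s.}{\longrightarrow}}\lambda_1(\mu).$$
\end{theorem}

\begin{theorem}[Weak law of large numbers]\label{weak}
Under the same hypothesis, the convergence also holds in $\mathrm{L}^1$.
\end{theorem}

\begin{remark}[The other eigenvalues]
Let $\rho_1(g)\geq\cdots\geq\rho_d(g)$ be the moduli of the eigenvalues of $g$. Since $\rho(\wedge^kg)=\rho_1(g)\cdots\rho_k(g)$, it follows that $\frac1n\log\rho_k(L_n)$ tends to the $k^{th}$ Lyapunov exponent, almost surely and in $\mathrm{L}^1$.
\end{remark}

For strongly irreducible measures with an exponential moment, the strong law goes back to Guivarc'h \cite{Gui} and Benoist--Quint \cite{BQbook}. Whether a first moment suffices is stated as an open question in \cite{AS}. P\'eneau \cite{Pen} proved by a pivoting technique that it does for strongly irreducible and proximal measures. We know of no earlier proof in the general case. For ergodic stationary increments the limit may fail to exist \cite{AB,AS}, although the upper limit is the Lyapunov exponent \cite{Mor}; see \cite{MR} for positive results over subshifts of finite type.

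The proof in \cite{AS} bounds from below the distance between the attracting point and the repelling hyperplane of $L_n$, through a series of estimates in projective space. It draws on the theory of Furstenberg--Kifer \cite{FKi} and Hennion \cite{Hen}, on large deviation estimates for cocycles \cite{BQclt} and, for the weak law, on Oseledets' theorem.

Our approach uses only norms. Two matrices $A,B$ of rank one satisfy
\begin{equation}\label{rankone}
\|AB\|\,\|BA\|=|\tr(BA)|\,\|A\|\,\|B\|.
\end{equation}
Cut the product in the middle, $L_n=h_ng_n$. In a suitable exterior power both halves are nearly of rank one, so \eqref{rankone} expresses the trace of $L_n$ through four norms. The exchanged product $g_nh_n$ has the same law as $L_n$, so all four norms are governed by \eqref{fk}. This already gives the weak law. For the strong law we show that \eqref{fk} remains true almost surely when the factors are reordered in a way that depends on $n$ (Proposition \ref{rearranged}). Besides \eqref{fk}, the only results we quote are Kolmogorov's law of large numbers and the Azuma--Hoeffding inequality.

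Several ingredients are borrowed. The cut into two halves and the passage to an exterior power at the first Lyapunov gap are used in \cite{AS}. Reading angles from the norms of pairwise products is the idea behind the avalanche principle \cite{GS,DK}, of which Lemma \ref{trace} is a cyclic variant with two factors. Kifer--Sodin \cite{KS} apply that principle to products that are only locally i.i.d. Cyclic permutations of the increments appear in \cite{BMSS,Pen}. Lemmas \ref{triangular} and \ref{uniform} are classical \cite{Fur,FKi,Hen}, and we prove them to keep the note self-contained. Lemma \ref{martingale} combines a standard martingale decomposition (compare \cite[\S3]{BQclt}) with a truncation familiar from strong laws for weighted sums (see \cite{CS}).

\section{Preliminaries}

\subsection{Linear algebra}
Let $a_1(g)\geq\cdots\geq a_d(g)$ be the singular values of a $d\times d$ matrix $g$, so that $a_d(g)\leq\rho(g)\leq a_1(g)=\|g\|$. The singular values and the eigenvalues of $\wedge^sg$ are the products of those of $g$, taken $s$ at a time. Hence, for invertible $g$,
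\begin{equation}\label{wedge}
\|{\wedge^s}g\|=a_1(g)\cdots a_s(g),\qquad \rho(\wedge^sg)\leq\rho(g)^s,\qquad \frac{a_2(\wedge^sg)}{\|{\wedge^s}g\|}=\frac{a_{s+1}(g)}{a_s(g)},
\end{equation}
where $s<d$ in the last formula. We need the following approximate form of \eqref{rankone}.

\begin{lemma}\label{trace}
If $D\geq2$ and $A,B$ are $D\times D$ matrices of norm one, then
$$\|AB\|\,\|BA\|\leq D\,\rho(BA)+(D+2)\big(a_2(A)+a_2(B)\big).$$
\end{lemma}

\begin{proof}
On matrices of norm at most one, the function $F(A,B)=\|AB\|\,\|BA\|-|\tr(BA)|$ is $(D+2)$-Lipschitz in each variable. The singular value decomposition gives unit vectors $u,v,x,y$ such that $A'=uv^*$ and $B'=xy^*$ satisfy $\|A-A'\|=a_2(A)$ and $\|B-B'\|=a_2(B)$. We have
$$\|A'B'\|=|v^*x|,\qquad \|B'A'\|=|y^*u|,\qquad \tr(B'A')=(y^*u)(v^*x).$$
Thus $F(A',B')=0$, and $F(A,B)\leq(D+2)(a_2(A)+a_2(B))$. Finally, $|\tr(BA)|\leq D\rho(BA)$.
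\end{proof}

\subsection{Background on random matrix products}\label{background}
From now on $\mu$ has finite first moment, and we write $\lambda_1=\lambda_1(\mu)$ and $\ell_i=\log N(X_i)\geq0$. For every unit vector $v$,
\begin{equation}\label{domination}
\big|\log\|L_nv\|\big|\leq\ell_1+\cdots+\ell_n.
\end{equation}
The same bound holds for $\log\|L_n\|$ and $\log\rho(L_n)$. The averages $\frac1n(\ell_1+\cdots+\ell_n)$ converge in $\mathrm{L}^1$, so all these variables, divided by $n$, form a uniformly integrable family. In particular \eqref{fk} holds in $\mathrm{L}^1$. Set
$$\alpha_m=\frac1m\,\E\log\|L_m\|,\qquad \beta_m=\frac1m\min_{\|v\|=1}\E\log\|L_mv\|.$$
The minimum exists because the expectation is continuous in $v$, by dominated convergence. As $(m\alpha_m)$ is subadditive,
\begin{equation}\label{inf}
\lambda_1=\lim_m\alpha_m=\inf_m\alpha_m.
\end{equation}
Since $N(\wedge^kg)\leq N(g)^k$, we may apply \eqref{fk} to exterior powers. This defines the Lyapunov exponents $\lambda_1\geq\cdots\geq\lambda_d$ as the almost sure limits $\lambda_k=\lim\frac1n\log a_k(L_n)$.

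\begin{lemma}\label{triangular}
Suppose that almost surely $X_i=\left(\begin{smallmatrix}X_i'&*\\0&X_i''\end{smallmatrix}\right)$, with diagonal blocks of fixed sizes. Then $(X_i')$ and $(X_i'')$ have finite first moments, and their first Lyapunov exponents satisfy $\max\{\lambda_1',\lambda_1''\}\geq\lambda_1$.
\end{lemma}

\begin{proof}
The first claim holds because $N(X_i'),N(X_i'')\leq N(X_i)$. For $\epsilon>0$, conjugation by $\diag(\epsilon I,I)$ multiplies the upper right block by $\epsilon$ and does not change $\lambda_1$. So \eqref{inf}, applied to the conjugated walk, gives
$$\lambda_1\leq\frac1m\,\E\log\big(\max\{\|L_m'\|,\|L_m''\|\}+\epsilon\|L_m\|\big),$$
where $L_m',L_m''$ are the diagonal blocks of $L_m$. Let $\epsilon\to0$, using monotone convergence. Then let $m\to\infty$, using \eqref{fk} in $\mathrm{L}^1$ for each block.
\end{proof}

We also recall the Azuma--Hoeffding inequality \cite{Azu}. If $M$ is a sum of at most $n$ martingale differences, each bounded by $c$ in absolute value, then
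\begin{equation}\label{azuma}
\p(|M|\geq x)\leq2\exp\big(-x^2/(2nc^2)\big)\qquad(x>0).
\end{equation}

\section{Estimates for rearranged products}\label{estimates}

A \emph{rearranged walk of density $t\in(0,1]$} is a sequence $(P_n)$ in which $P_n$ is a product of $k_n$ of the matrices $X_1,\ldots,X_n$, with no index repeated, and $k_n/n\to t$. The indices and their order are not random, but they may depend on $n$ in any way.

\begin{proposition}\label{rearranged}
For every rearranged walk of density $t$ and every $k\leq d$,
$$\frac1n\log a_k(P_n)\underset{n\to\infty}{\overset{a.s.}{\longrightarrow}}t\lambda_k.$$
\end{proposition}

The proof takes two lemmas. In the first, the effect of the large factors is bounded by a sum that does not depend on their order. This is why a first moment is enough.

\begin{lemma}\label{martingale}
Let $(P_n)$ be a rearranged walk of density $t$, let $(v_n)$ be non-random unit vectors, and let $m\geq1$. Almost surely,
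$$t\beta_m\leq\liminf_n\frac1n\log\|P_nv_n\|\leq\limsup_n\frac1n\log\|P_nv_n\|\leq t\alpha_m.$$
\end{lemma}

\begin{proof}
Fix an integer $K\geq1$ and put $\delta=\E(\ell_1-K)^+$. For a given $n$, write $P_n=Y_{q+1}Y_q\cdots Y_1$, where $q=\lfloor k_n/m\rfloor$, each of $Y_1,\ldots,Y_q$ is a block of $m$ consecutive factors, and $Y_{q+1}$ contains the remaining factors, if any. Then
$$\log\|P_nv_n\|=\sum_{j=1}^{q+1}\xi_j,\qquad\text{where}\quad \xi_j=\log\frac{\|Y_j\cdots Y_1v_n\|}{\|Y_{j-1}\cdots Y_1v_n\|}.$$
Let $\xi_j'$ be the point of $[-mK,mK]$ nearest to $\xi_j$, and let $\eta_j$ be the sum of $(\ell_i-K)^+$ over the factors $X_i$ of $Y_j$. As in \eqref{domination} we have $|\xi_j|\leq mK+\eta_j$, so $|\xi_j-\xi_j'|\leq\eta_j$. No index is repeated, so Kolmogorov's law of large numbers gives, almost surely,
\begin{equation}\label{truncation}
\Big|\log\|P_nv_n\|-\sum_{j=1}^q\xi_j'\Big|\leq mK+\sum_{i=1}^n(\ell_i-K)^+=n\delta+o(n).
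\end{equation}

For $j\leq q$, the pair $(Y_j,\eta_j)$ is independent of $Y_1,\ldots,Y_{j-1}$, the block $Y_j$ has the law of $L_m$, and $\E\eta_j=m\delta$. Therefore $\E(\xi_j\mid Y_1,\ldots,Y_{j-1})$ lies in $[m\beta_m,m\alpha_m]$, and
\begin{equation}\label{drift}
e_j:=\E(\xi_j'\mid Y_1,\ldots,Y_{j-1})\in[m(\beta_m-\delta),\,m(\alpha_m+\delta)].
\end{equation}
Let $M_n=\sum_{j\leq q}(\xi_j'-e_j)$. By \eqref{azuma} with $c=2mK$, the probabilities $\p(|M_n|\geq n^{2/3})$ are summable. By Borel--Cantelli, $M_n=o(n)$ almost surely. Since $qm/n\to t\leq1$, it follows from \eqref{truncation} and \eqref{drift} that almost surely the lower and upper limits in the statement lie in $[t\beta_m-2\delta,\,t\alpha_m+2\delta]$. Now let $K\to\infty$, so that $\delta\to0$.
\end{proof}

Call $\mu$ \emph{irreducible} if $\{0\}$ and $\C^d$ are the only subspaces invariant under $\supp\mu$.

\begin{lemma}\label{uniform}
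If $\mu$ is irreducible, then $\sup_m\beta_m\geq\lambda_1$.
\end{lemma}

\begin{proof}
Let $\beta=\sup_m\beta_m\leq\E\ell_1$. Choose unit vectors $v_n$ realizing the minimum in $\beta_n$, and put $Z_n=\frac1n\log\|L_nv_n\|$. Then $\E Z_n\leq\beta$, whereas $\liminf Z_n\geq\beta$ almost surely by Lemma \ref{martingale}. By uniform integrability,
\begin{equation}\label{concentration}
\E|Z_n-\beta|\leq2\,\E(\beta-Z_n)^+\longrightarrow0.
\end{equation}

Restrict $n$ to a subsequence along which $v_n$ tends to a unit vector $v$. By irreducibility, $\C^d$ has a basis $g_1v,\ldots,g_dv$ in which each $g_i$ is a product of some number $r_i$ of elements of $\supp\mu$. Let $G_1,\ldots,G_d$ be independent of each other and of the walk, with $G_i$ distributed as $L_{r_i}$, and put
$$W_n=\max_{1\leq i\leq d}\frac1n\log\|L_nG_iv_n\|.$$
Since $g_i$ lies in the support of the law of $G_i$, the vectors $G_iv$ form a basis with positive probability. On this event the matrix with columns $G_iv_n$ tends to an invertible matrix, so $\|L_n\|=O(\max_i\|L_nG_iv_n\|)$. By \eqref{fk}, $\liminf W_n\geq\lambda_1$ with positive probability.

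On the other hand, $L_nG_i$ has the law of $L_{n+r_i}$, and $\frac1n\log\|L_{n+r_i}v_n\|$ differs from $Z_n$ by at most $r_i\,\E\ell_1/n$ in $\mathrm{L}^1$. By \eqref{concentration}, $W_n\to\beta$ in probability. Hence $\beta\geq\lambda_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rearranged}]
It suffices to treat $k=1$, since the general case follows by applying this one to exterior powers and using \eqref{wedge}. Lemma \ref{martingale}, applied to each vector of an orthonormal basis, and \eqref{inf} give $\limsup\frac1n\log\|P_n\|\leq t\lambda_1$ almost surely.

We prove by induction on $d$ that $\liminf\frac1n\log\|P_n\|\geq t\lambda_1$ almost surely. If $\mu$ is irreducible, in particular if $d=1$, this follows from Lemmas \ref{martingale} and \ref{uniform}. Otherwise the $X_i$ are block triangular in some fixed orthonormal basis. The diagonal blocks $P_n',P_n''$ of $P_n$ are rearranged walks of density $t$ in lower dimension, and $\|P_n\|\geq\max\{\|P_n'\|,\|P_n''\|\}$. The induction hypothesis and Lemma \ref{triangular} give the bound.
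\end{proof}

\section{End of the proof}

\begin{proof}[Proof of Theorems \ref{strong} and \ref{weak}]
Since $\rho(L_n)\leq\|L_n\|$, the strong law only requires a lower bound. If $\lambda_1=\lambda_d$, it comes from $\rho(L_n)\geq a_d(L_n)$. Otherwise, let $s<d$ be such that $\lambda_1=\cdots=\lambda_s>\lambda_{s+1}$. Put
$$g_n=X_{\lfloor n/2\rfloor}\cdots X_1,\qquad h_n=X_n\cdots X_{\lfloor n/2\rfloor+1},$$
and
$$A_n=\frac{\wedge^sg_n}{\|{\wedge^s}g_n\|},\qquad B_n=\frac{\wedge^sh_n}{\|{\wedge^s}h_n\|}.$$
The sequences $(g_n)$ and $(h_n)$ are rearranged walks of density $\frac12$, while $(h_ng_n)=(L_n)$ and $(g_nh_n)$ are rearranged walks of density $1$. By Proposition \ref{rearranged} and \eqref{wedge}, almost surely:
\begin{enumerate}
\item $\|{\wedge^s}g_n\|$ and $\|{\wedge^s}h_n\|$ are both $e^{ns\lambda_1/2+o(n)}$;
\item $\|{\wedge^s}(g_nh_n)\|$ and $\|{\wedge^s}(h_ng_n)\|$ are both $e^{ns\lambda_1+o(n)}$;
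\item $a_2(A_n)$ and $a_2(B_n)$ are both $e^{-n(\lambda_s-\lambda_{s+1})/2+o(n)}$.
\end{enumerate}
By (1) and (2), $\|A_nB_n\|\,\|B_nA_n\|=e^{o(n)}$. By (3), the error term in Lemma \ref{trace} is exponentially small. That lemma therefore gives $\rho(B_nA_n)\geq e^{-o(n)}$, and so
$$\rho(L_n)^s\geq\rho(\wedge^sL_n)=\|{\wedge^s}h_n\|\,\|{\wedge^s}g_n\|\,\rho(B_nA_n)\geq e^{ns\lambda_1-o(n)}.$$
This proves Theorem \ref{strong}. Theorem \ref{weak} follows by the uniform integrability noted in \S\ref{background}.
\end{proof}

\begin{remark}[The weak law alone]
Theorem \ref{weak} can be proved without Lemmas \ref{triangular}, \ref{martingale} and \ref{uniform}. Each of $g_n$, $h_n$, $g_nh_n$ and $h_ng_n$ is distributed as some $L_k$, so \eqref{fk} alone gives (1)--(3) with errors that are $o(n)$ in probability. Every subsequence then has a further subsequence along which (1)--(3) hold almost surely, and the argument above applies to it. This gives convergence in probability, hence in $\mathrm{L}^1$.
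\end{remark}

\end{document}
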